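\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[Classifying sink extensions]{A short proof of the classification\\ of the $C^*$-algebras of graphs with sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raeburn, Tomforde and Williams classified the $C^*$-algebras of graphs formed by attaching sinks to a graph $G$, using the cokernel of $A-I$, where $A$ is the vertex matrix of $G$. We give a short constructive proof under fewer hypotheses. The required corners come from discarding finitely many paths to the sinks, and the paths to discard are found by taking the maximum of two vectors. The converse follows from the split exactness of $K_0$.
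\end{abstract}
\maketitle

A row-finite directed graph $G$ has a $C^*$-algebra $C^*(G)$ \cite{KPR}, which generalises the algebras of Cuntz and Krieger \cite{CK}. Attaching a sink to $G$ produces a \emph{1-sink extension} $E$, together with a surjection $\pi_E:C^*(E)\to C^*(G)$ whose kernel is an algebra of compact operators. Raeburn, Tomforde and Williams \cite{RTW} classified these extensions by means of the \emph{Wojciech vector} $W_E$, which counts, at each vertex of $G$, the paths to the sink that use no edge of $G$. We prove their main theorem in the following form. Here $A$ is the vertex matrix of $G$, and an extension is \emph{essential} if every vertex of $G$ has a path to the sink.

\begin{theorem*}
Let $G$ be a row-finite graph with no sinks, and let $E_1$ and $E_2$ be 1-sink extensions of $G$.
\begin{enumerate}
\item If both are essential and $W_{E_1}-W_{E_2}=(A-I)n$ with $n\in\bigoplus_{G^0}\Z$, then there are a 1-sink extension $F$ of $G$ and isomorphisms $\phi_i$ of $C^*(F)$ onto full corners of $C^*(E_i)$ satisfying $\pi_{E_i}\circ\phi_i=\pi_F$.
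\item If such $F$, $\phi_1$ and $\phi_2$ exist, then $W_{E_1}-W_{E_2}\in(A-I)\big(\prod_{G^0}\Z\big)$.
\end{enumerate}
\end{theorem*}

When $G$ is finite and transitive, all extensions are essential and the direct sum equals the product. We then recover the theorem stated in the introduction of \cite{RTW}, without the hypothesis $\ker(A^t-I)=0$ in its second part.

The proof of (1) in \cite{RTW} uses two graph operations, simplification and outsplitting, each justified by the gauge-invariant uniqueness theorem. An induction on the support of $n$, with a separate construction for loops, then finds a suitable sequence of outsplittings. The proof of (2) uses the computation of $K_0(C^*(E))$ in \cite{RS}. Tomforde \cite{T2} gave another proof for essential extensions when every loop in $G$ has an exit, based on his computation of $\operatorname{Ext}(C^*(G))$ in \cite{T1}. In that setting he already removed the kernel hypothesis. He also allowed $n$ to have infinite support and showed that $F$ can be $E_1$ or $E_2$, two refinements which we do not reprove.

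Our proof needs no uniqueness theorem, no classification of ideals, and no computation of the $K$-theory or $\operatorname{Ext}$ of a graph algebra. Let $L$ be a finite set of paths from $G^0$ to the sink which is closed under deleting initial edges in $G$, and let $|L|$ be the vector which counts them by source. Discarding $L$ leaves a full corner of $C^*(E)$, and this corner is the algebra of an extension with Wojciech vector $W_E+(A-I)|L|$. Now choose any such sets $L_i$ in $E_i$ with $|L_1|\geq -n$ and $|L_2|\geq n$. We show that
\[
\max(|L_1|,|L_2|-n)\quad\text{and}\quad\max(|L_2|,|L_1|+n)
\]
again count such sets in $E_1$ and $E_2$. These two vectors differ by $n$, so the two corners belong to the same graph $F$.

For example, in the extensions
\[
E_1:\qquad\xymatrix{w_1\ar@(ul,dl)_a\ar@/^/[r]^b\ar[d]_x&w_2\ar@/^/[l]^c\ar@(ur,dr)^d\\ v}
\qquad\qquad
E_2:\qquad\xymatrix{w_1\ar@(ul,dl)_a\ar@/^/[r]^b\ar@/_/[d]_y\ar@/^/[d]^z&w_2\ar@/^/[l]^c\ar@(ur,dr)^d\\ v}
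\]
we have $n=(0,-1)$, and we may take $L_1=\{x,cx\}$ and $L_2=\emptyset$. The maxima are $(1,1)$ and $(1,0)$, so we discard $\{x,cx\}$ and $\{y\}$. The graph $F$ has two edges from $w_1$ to $v$ and one from $w_2$. They are represented by the paths $ax$, $bcx$, $dcx$ in $E_1$, and by $z$, $ay$, $cy$ in $E_2$.

Several ingredients have earlier sources. Our Cuntz--Krieger family is a closed form for a composite of the outsplittings and simplifications of \cite{RTW}, and Crisp \cite{Cr} has used subtrees to describe other corners of graph algebras. The argument about maxima adapts the exchange argument for chip-firing games of Bj\"orner, Lov\'asz and Shor \cite{BLS,BL}; its closest relative is the removal lemma of Chan and Levine \cite{CL}. The integers in our proof of (2) are essential codimensions \cite{BDF}, expressed through a split extension as in Cuntz's picture of $KK$-theory \cite{Cu}. Similar index counts occur in \cite{CK,T1}. We do not assume any of these results.

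In \S\ref{corners} we fix notation and construct the corners. In \S\ref{essential} we prove (1), treating any finite number of sinks at once. In \S\ref{nonessential} we deduce the results for non-essential extensions from the same lemma, and in \S\ref{converse} we prove (2).

\section{Sink extensions and their corners}\label{corners}

All graphs $E=(E^0,E^1,r,s)$ are countable and row-finite, and vertices count as paths of length zero. If $U$ is a set of paths, then $wU$ denotes the set of those with source $w$. A \emph{Cuntz--Krieger $E$-family} consists of mutually orthogonal projections $p_w$ and partial isometries $s_e$ with $s_e^*s_e=p_{r(e)}$, such that $p_w=\sum_{e\in wE^1}s_es_e^*$ unless $w$ is a sink. The algebra $C^*(E)=C^*(s_e,p_w)$ is generated by a universal family, in which every $p_w$ is nonzero. For paths $\alpha$ and $\beta$ we have $s_\alpha^*s_\alpha=p_{r(\alpha)}$, and $s_\alpha^*s_\beta=0$ unless one of them extends the other \cite[\S1]{KPR}. Our proofs use nothing else about graph algebras.

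The graph $G$ is fixed throughout. Its vertex matrix acts on functions on $G^0$ by $(Ax)(w)=\sum_{e\in wG^1}x(r(e))$. Inequalities and maxima of vectors are taken coordinatewise. The following terminology is from \cite{RTW}.

\begin{definition}
A graph $E\supset G$ is an \emph{$m$-sink extension} of $G$ if the set $H:=E^0\setminus G^0$ is finite, carries no loop, and contains no sources and exactly $m$ sinks; every edge outside $G^1$ has range in $H$; and the sinks of $G$ remain sinks in $E$. We write $S$ for the set of sinks in $H$, and use the same labels $S$ in all the extensions being compared. The extension is \emph{simple} if $H=S$, and \emph{essential} if there is a path from each vertex of $G$ to each vertex of $S$.
\end{definition}

Let $Y$ be the set of paths in $E$ with range in $S$. For $v\in S$, let $X_v$ be the set of paths from $G^0$ to $v$, and let $Z_v$ consist of those whose first edge is not in $G^1$. Walking backwards from $v$ shows that $X_v\neq\emptyset$. For $U\subset Y$ put
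\[
G^1U:=\{e\alpha:e\in G^1,\ \alpha\in r(e)U\},\qquad |U|(w):=\#(wU)\quad(w\in G^0),
\]
so that $|G^1U|=A|U|$, with values in $\N\cup\{\infty\}$. No edge goes from $H$ to $G^0$, and
\begin{equation}\label{eqX}
X_v=Z_v\sqcup G^1X_v.
\end{equation}
The \emph{Wojciech vector} of $v$ is $W_{(E;v)}:=|Z_v|$, written $W_E$ when $m=1$. Its entries are finite because only finitely many paths start in $H$. The Wojciech vectors determine a simple extension up to the names of its new edges.

\begin{lemma}\label{basic}
Let $E$ be an $m$-sink extension of $G$. For finite $U\subset Y$, write $p(U):=\sum_{\alpha\in U}s_\alpha s_\alpha^*$.
\begin{enumerate}
\item[(a)] The elements $s_\alpha s_\beta^*$ with $r(\alpha)=r(\beta)\in S$ are matrix units whose closed span is an ideal
\[
I_E\cong\textstyle\bigoplus_{v\in S}\K\big(\ell^2(\{\alpha:r(\alpha)=v\})\big),
\]
and $p_v$ has rank one in the summand indexed by $v$.
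\item[(b)] If $w\in G^0$ is not a sink, then $p_w=\sum_{e\in wG^1}s_es_e^*+\sum_{v\in S}p(wZ_v)$.
\item[(c)] There is a surjection $\pi_E:C^*(E)\to C^*(G)$ with kernel $I_E$, which sends the generators indexed by $G$ to the corresponding generators of $C^*(G)$ and the others to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path in $Y$ has no proper extension, so $s_\alpha^*s_\beta=\delta_{\alpha,\beta}\,p_{r(\alpha)}$ for $\alpha,\beta\in Y$. Multiplying such an $s_\alpha$ on the left by $p_w$, $s_e$ or $s_e^*$ gives either $0$ or some $s_\beta$ with $\beta\in Y$. This proves (a).

For $h\in H$, repeated use of the Cuntz--Krieger relations terminates in $p_h=p(hY)$. Substituting this into $s_es_e^*=s_ep_{r(e)}s_e^*$ for $e\notin G^1$ gives (b). It also shows that $I_E$ contains all the generators not indexed by $G$.

The universal $G$-family, extended by zero, is an $E$-family, because the sinks of $G$ are sinks of $E$. This defines $\pi_E$, which vanishes on $I_E$. By (b), the generators indexed by $G$ form a $G$-family in $C^*(E)/I_E$, and this family gives an inverse to the induced map $C^*(E)/I_E\to C^*(G)$.
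\end{proof}

If $F$ is a second $m$-sink extension, we write $C^*(F)=C^*(t_f,q_w)$. As in \cite{RTW}, we call $C^*(F)$ \emph{$C^*(G)$-embeddable} in $C^*(E)$ if some isomorphism $\phi$ of $C^*(F)$ onto a full corner of $C^*(E)$ satisfies $\pi_E\circ\phi=\pi_F$ and $\phi(q_v)=p_v$ for $v\in S$.

\begin{definition}
A \emph{stem} in $X_v$ is a finite subset $L$ such that $L\subset Z_v\sqcup G^1L$; equivalently, $e\alpha\in L$ and $e\in G^1$ imply $\alpha\in L$. Its \emph{frontier} $\partial L$ is defined by
\begin{equation}\label{eqfrontier}
L\sqcup\partial L=Z_v\sqcup G^1L.
\end{equation}
\end{definition}

Counting both sides by source gives
\begin{equation}\label{eqcount}
|\partial L|=W_{(E;v)}+(A-I)|L|.
\end{equation}
Every finite subset of $X_v$ lies in a stem, obtained by adding all final segments which start in $G^0$. Adding a frontier path to a stem gives a stem. Removing a longest path $\rho$ from a stem gives a stem with $\rho$ in its frontier.

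\begin{proposition}\label{corner}
Let $E$ be an $m$-sink extension of $G$, and for each $v\in S$ let $L_v\subsetneq X_v$ be a stem. Then there is a simple $m$-sink extension $F$ with Wojciech vectors $|\partial L_v|$, and $C^*(F)$ is $C^*(G)$-embeddable in $C^*(E)$.
\end{proposition}

\begin{proof}
Write $X$, $Z$, $L$ and $\partial L$ for the unions over $v\in S$ of the corresponding sets. Then
\begin{equation}\label{eqfactor}
X\setminus L=\{\mu\rho:\mu\text{ is a path in }G,\ \rho\in\partial L,\ r(\mu)=s(\rho)\}.
\end{equation}
Indeed, $\mu\rho\in L$ would force $\rho\in L$. Conversely, if $\alpha\in X\setminus L$, then by \eqref{eqX} the shortest final segment of $\alpha$ which lies in $X\setminus L$ belongs to $\partial L$.

Form $F$ from $G$ by adding the vertices $S$ and, for each $\rho\in\partial L$, an edge $\bar\rho$ from $s(\rho)$ to $r(\rho)$. This graph is row-finite, and no new edge starts at a sink of $G$. No $v\in S$ is a source, by \eqref{eqfactor} and the hypothesis $L_v\neq X_v$. So $F$ is a simple extension with the stated Wojciech vectors.

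The set $N:=L\cup\bigcup_{h\in H\setminus S}hY$ is finite, and $P:=1-p(N)$ is a projection in the multiplier algebra of $C^*(E)$. It satisfies
\begin{equation}\label{eqP}
Ps_\alpha=0\ \text{ for }\alpha\in N,\qquad Ps_\alpha=s_\alpha\ \text{ for }\alpha\in Y\setminus N=S\cup(X\setminus L).
\end{equation}
For $w\in F^0$, $e\in G^1$ and $\rho\in\partial L$, put
\[
Q_w:=p_wP=p_w-p(wL),\qquad T_e:=s_eP=s_eQ_{r(e)},\qquad T_{\bar\rho}:=s_\rho.
\]
The $Q_w$ are mutually orthogonal projections below $P$, with $Q_v=p_v$ for $v\in S$, and $T_f^*T_f=Q_{r(f)}$ for all $f\in F^1$. If $w$ is not a sink, then \eqref{eqfrontier} and Lemma~\ref{basic}(b) give
\begin{align*}
\sum_{f\in wF^1}T_fT_f^*&=\sum_{e\in wG^1}s_es_e^*-p(wG^1L)+p(w\,\partial L)\\
&=\sum_{e\in wG^1}s_es_e^*+p(wZ)-p(wL)=Q_w.
\end{align*}
Hence there is a homomorphism $\phi:C^*(F)\to PC^*(E)P$ with $\phi(q_w)=Q_w$ and $\phi(t_f)=T_f$. Since $p(wL)$ and $s_\rho$ lie in $I_E$, we have $\pi_E\circ\phi=\pi_F$.

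By \eqref{eqfactor}, \eqref{eqP} and induction on the length of $\mu$, we have $\phi(t_{\mu\bar\rho})=s_{\mu\rho}$. Thus the matrix units of $I_F$ are mapped onto those matrix units of $I_E$ which are indexed by $Y\setminus N$, and so $\phi(I_F)=PI_EP$.

The kernel of $\phi$ lies in $\ker\pi_F=I_F$ and contains none of the $q_v$ with $v\in S$, so it is zero by Lemma~\ref{basic}(a). Given $x\in PC^*(E)P$, choose $y$ with $\pi_F(y)=\pi_E(x)$. Then $x-\phi(y)\in PI_EP=\phi(I_F)$, so $\phi$ maps onto the corner. Finally, an ideal containing the corner contains $p_v$ for all $v\in S$, and hence contains $I_E$. It also maps onto $C^*(G)$, so it is all of $C^*(E)$.
\end{proof}

\section{The classification of essential extensions}\label{essential}

The next theorem contains \cite[Theorems~2.3 and~4.1]{RTW}, and the case $m=1$ gives part (1) of the theorem in the introduction. We allow $G$ to have sources and the Wojciech vectors to have infinite support.

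\begin{theorem}\label{main}
Let $E_1$ and $E_2$ be essential $m$-sink extensions of a row-finite graph $G$ such that
\[
W_{(E_1;v)}-W_{(E_2;v)}\in(A-I)\big(\textstyle\bigoplus_{G^0}\Z\big)\quad\text{for every }v\in S.
\]
Then for some simple $m$-sink extension $F$, the algebra $C^*(F)$ is $C^*(G)$-embeddable in each $C^*(E_i)$.
\end{theorem}

By Proposition~\ref{corner}, we need only find stems whose frontiers have the same counts. The lemma which does this does not require essentiality.

\begin{lemma}\label{maximum}
Let $E_1$ and $E_2$ be $m$-sink extensions of $G$, fix $v\in S$, and write $X_i$ and $W_i$ for the set $X_v$ and the Wojciech vector of $v$ in $E_i$. Suppose that $n\in\bigoplus_{G^0}\Z$ satisfies
\[
W_1-W_2=(A-I)n\quad\text{and}\quad -|X_1|\leq n\leq|X_2|.
\]
Then there are stems $M_i\subset X_i$ with $|\partial M_1|=|\partial M_2|$.
\end{lemma}

\begin{proof}
By \eqref{eqcount}, any stems $M\subset X_1$ and $L\subset X_2$ satisfy
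\begin{equation}\label{eqdiff}
|\partial M|-|\partial L|=(A-I)(|M|-|L|+n).
\end{equation}
Since $n$ has finite support, the bounds on $n$ let us choose stems $L_i\subset X_i$ with $|L_1|\geq-n$ and $|L_2|\geq n$.

We claim that for every stem $L\subset X_2$ there is a stem $M\subset X_1$ with $|M|=\max(|L_1|,|L|-n)$. For $L=\emptyset$, take $M=L_1$. Every stem is built from $\emptyset$ by adding frontier paths one at a time, so suppose that $M$ works for $L$, and consider $L\cup\{\rho\}$ with $\rho\in\partial L$. Put $u:=s(\rho)$ and $d:=|M|-|L|+n\geq0$. If $d(u)>0$, the maximum is unchanged and $M$ still works. If $d(u)=0$, the maximum increases by one at $u$, and \eqref{eqdiff} gives
\[
|\partial M|(u)=|\partial L|(u)+(Ad)(u)\geq1.
\]
So we can add to $M$ a frontier path with source $u$. This proves the claim.

Apply the claim with $L=L_2$, and again with the indices exchanged and $n$ replaced by $-n$. We obtain stems $M_i\subset X_i$ with
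\[
|M_1|=\max(|L_1|,|L_2|-n),\qquad|M_2|=\max(|L_2|,|L_1|+n)=|M_1|+n.
\]
Now \eqref{eqdiff} gives $|\partial M_1|=|\partial M_2|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $v\in S$. A sink of $G$ would have no path to $v$, so $G$ has no sinks. Thus each vertex of $G$ is the source of arbitrarily long paths in $G$, and each of these extends to a path to $v$ in either $E_i$. Hence every entry of $|X_1|$ and $|X_2|$ is infinite. Lemma~\ref{maximum} therefore applies, and the stems it provides are proper subsets of the $X_i$. Choose such stems for each $v$, and apply Proposition~\ref{corner} to $E_1$ and to $E_2$. The two resulting simple extensions have the same Wojciech vectors, so we may identify them.
\end{proof}

\section{Non-essential 1-sink extensions}\label{nonessential}

A \emph{maximal tail} is a nonempty set $\gamma\subset G^0$ such that any two of its vertices have paths to a common vertex of $\gamma$, every vertex with a path into $\gamma$ lies in $\gamma$, and every vertex of $\gamma$ emits an edge into $\gamma$. The \emph{closure} of the sink in a 1-sink extension is the union of the maximal tails all of whose vertices have paths to the sink.

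Case (a) below contains \cite[Proposition~3.3]{RTW}. Case (b) is \cite[Corollary~2.7]{RTW}, since $C^*(G)$ is AF exactly when $G$ has no loops \cite[Theorem~2.4]{KPR}.

\begin{corollary}
Let $E_1$ and $E_2$ be 1-sink extensions of $G$ with $W_{E_1}-W_{E_2}=(A-I)n$, where $n\in\bigoplus_{G^0}\Z$. The conclusion of Theorem~\ref{main} holds if either
\begin{enumerate}
\item[(a)] the support of $n$ lies in the closure of the sink in both extensions, or
\item[(b)] $G$ has no loops and no sources.
\end{enumerate}
\end{corollary}

\begin{proof}
If $n=0$, apply Proposition~\ref{corner} with empty stems. Otherwise, by Lemma~\ref{maximum} and Proposition~\ref{corner}, it suffices to check that both $X_i$ are infinite and that $-|X_1|\leq n\leq|X_2|$.

In case (a), a vertex $w$ in the support of $n$ is the source of arbitrarily long paths inside the closure of the sink in $E_i$. Each extends to the sink, so $|X_i|(w)=\infty$.

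In case (b), each $X_i$ is infinite because its paths can be extended backwards indefinitely. We have $n\leq W_{E_2}+An$, while $|X_2|=W_{E_2}+A|X_2|$ by \eqref{eqX}. So any vertex at which $n>|X_2|$ emits an edge to a vertex with the same property. Such vertices lie in the finite support of $n$, and $G$ has no loops, so there are none. The bound $-n\leq|X_1|$ follows by symmetry.
\end{proof}

\section{$K$-theory and the converse}\label{converse}

We use two standard facts \cite{RLL}: the functor $K_0$ preserves split exact sequences, and $K_0$ of the compact operators on a nonzero Hilbert space is $\Z$, with every rank-one projection having class $1$.

The next result contains \cite[Proposition~5.1]{RTW}. We impose no condition involving $\ker(A^t-I)$, and we do not assume that $\phi$ matches the projections at the sinks.

\begin{proposition}\label{index}
Let $E$ and $F$ be 1-sink extensions of a row-finite graph $G$ with no sinks. If $\phi$ is an isomorphism of $C^*(F)$ onto a corner of $C^*(E)$ and $\pi_E\circ\phi=\pi_F$, then $W_F-W_E\in(A-I)\big(\prod_{G^0}\Z\big)$.
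\end{proposition}

\begin{proof}
Let $v$ be the sink, and put
\[
D:=\{(x,y)\in C^*(E)\oplus C^*(F):\pi_E(x)=\pi_F(y)\}.
\]
The second coordinate gives an exact sequence $0\to I_E\to D\to C^*(F)\to0$, which is split by $\sigma(y):=(\phi(y),y)$. Hence there is a homomorphism $\tau:K_0(D)\to\Z$ with $\tau[(p_v,0)]=1$ and $\tau\circ\sigma_*=0$.

The projection $\phi(q_v)$ lies in $I_E$. It has rank one, because the range of $\phi$ is a corner and therefore
\[
\phi(q_v)C^*(E)\phi(q_v)=\phi\big(q_vC^*(F)q_v\big)=\mathbb{C}\phi(q_v).
\]
Applying $\tau$ to $[\sigma(q_v)]=[(\phi(q_v),0)]+[(0,q_v)]$ now gives $\tau[(0,q_v)]=-1$.

Fix $w\in G^0$. By Lemma~\ref{basic}(b), the projection $(p_w,q_w)$ is the sum of the range projections of the following partial isometries in $D$: the pairs $(s_e,t_e)$ for $e\in wG^1$, the pairs $(s_\alpha,0)$ for $\alpha$ in the set $wZ_v$ of $E$, and the pairs $(0,t_\beta)$ for $\beta$ in the set $wZ_v$ of $F$. Passing to their initial projections gives
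\[
[(p_w,q_w)]=\sum_{e\in wG^1}[(p_{r(e)},q_{r(e)})]+W_E(w)[(p_v,0)]+W_F(w)[(0,q_v)]
\]
in $K_0(D)$. Thus $k(w):=\tau[(p_w,q_w)]$ satisfies $k=Ak+W_E-W_F$.
\end{proof}

Applying Proposition~\ref{index} to $\phi_1$ and $\phi_2$ and subtracting proves part (2) of the theorem in the introduction.

\end{document}
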